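\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\var}{\mathrm{var}}
\newcommand{\Settle}{\textnormal{\textsc{Settle}}}

\title{A Short Proof that the General Lov\'asz Local Lemma\\ is Locally Constructive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achlioptas, Gouleakis and Iliopoulos showed that a constraint satisfaction problem which meets the condition of the general Lov\'asz Local Lemma (LLL) with some slack has a Local Computation Algorithm (LCA). Their proof rests on three earlier results: the witness tree lemma, a branching process that generates witness trees, and a bound on the running time of the Moser-Tardos algorithm from an arbitrary state. We give a short proof of their theorem that uses none of the three, and no other result about the LLL. Our algorithm is a recursion of fixed depth, so its running time needs no probabilistic analysis. Its error probability is bounded by two short inductions. The proof also removes the hypothesis on the size of the LLL weights.
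\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL)~\cite{EL} guarantees that a system of constraints has a solution when each constraint is rarely violated by a random assignment and overlaps few others. The first algorithms for finding such a solution, due to Beck~\cite{Beck} and Alon~\cite{Alon}, asked for much more than the LLL does. Moser and Tardos~\cite{Moser,MT} closed the gap for independent variables. They showed that it suffices to draw fresh values for the variables of some violated constraint, again and again, until none is left.

A \emph{Local Computation Algorithm} (LCA), in the sense of Rubinfeld, Tamir, Vardi and Xie~\cite{RTVX}, gives access to a solution without computing all of it. It is asked for the values of individual variables, it has sublinear time for each, and its answers must all agree with one solution. Achlioptas, Gouleakis and Iliopoulos~\cite{AGI} obtained an LCA from the Moser-Tardos algorithm, under the general LLL condition with slack. The purpose of this paper is to give a simpler proof of their theorem.

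The algorithm of~\cite{AGI} answers a query by resampling inside a ball around the queried variable until every constraint in the ball holds. One must then prove both that this happens soon and that the answer survives all later resamplings. Our starting point is that the ball need not be satisfied. It is enough that any later resampling of the queried variable would have to be the last of a long chain of overlapping resamplings. This weaker property can be enforced by a fixed schedule of tests. To \emph{settle} a variable to depth $h$, go through the constraints that contain it. For each one, settle its variables to depth $h-1$, and then resample it once if it is violated. The cost of this recursion is evident, and the only thing left to prove is that long chains are unlikely.

\subsection{Related work in local computation algorithms}

The first LCAs for applications of the LLL~\cite{RTVX,ARVX} follow Beck and Alon and inherit their stronger hypotheses. For polynomially strengthened forms of the symmetric condition, Brandt, Grunau and Rozho\v{n}~\cite{BGR} and Davies-Peck~\cite{DP} give LCAs with far fewer probes than we use. Those results do not reach the general LLL condition, for which the only earlier proof we know is that of~\cite{AGI}.

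Several of our ingredients are borrowed. From~\cite{AGI} we take the plan of viewing an LCA as the beginning of a Moser-Tardos execution, and of charging a wrong answer to a long history of resamplings. The table of random values comes from~\cite{MT}, where chains of resamplings also underlie the analysis of the parallel algorithm. Our recursion resembles Moser's~\cite{Moser}, except that his resamples first and descends only into violated constraints, while ours descends first and unconditionally.

The words of Section~\ref{sec:words}, taken up to reordering of non-overlapping letters, are the heaps of pieces of Viennot~\cite{Viennot} (see Knuth~\cite{Knuth} for their use in this setting) and the witness DAGs of Haeupler and Harris~\cite{HH}. Estimates similar to our Lemma~\ref{lem:count} were obtained by Kolipaka and Szegedy~\cite{KS} and in~\cite{HH}, by way of stable set sequences and Shearer's polynomials. Eliminating the LLL weights through the clique of constraints on one variable is also an idea of~\cite{HH}. Our induction removes one constraint at a time, as do the inductive proofs of Shearer's lemma; see~\cite{HV}.

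\subsection{Our contributions}

Suppose that a constraint has at most $k$ variables and that a variable lies in at most $d$ constraints.

\begin{theorem}[Informal Statement]\label{thm:informal}
If the LLL condition holds with $\epsilon$-slack, then for every $r$ there is an LCA that spends $(kd)^r$ time per query, up to polylogarithmic factors, and errs on a sequence of $q$ queries with probability at most $q(1-\epsilon)^{r+1}/\epsilon$.
\end{theorem}

A suitable choice of $r$ gives the main theorem of~\cite{AGI}, stated below as Theorem~\ref{thm:main}. The proof is simpler than the original in two ways.

First, half of the original argument disappears. In~\cite{AGI} the time per query is random and a query may abort. Since earlier queries leave the variables correlated, bounding the probability of an abort requires a convergence theorem for arbitrary initial states, derived from~\cite{AIK}. Here the time bound holds on every run and amounts to counting recursive calls.

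Second, the other half becomes a direct induction. In~\cite{AGI} one builds a tree from the execution, bounds the probability of each tree by the witness tree lemma, and sums over trees by comparison with a Galton-Watson process. We replace these steps by one recurrence, which comes from deleting a single resampling from a sequence. The same recurrence shows that the Moser-Tardos algorithm terminates, so we do not have to quote that either.

To our knowledge, the fixed-depth algorithm and this analysis of it are new. We do not revisit the applications and extensions discussed in~\cite{AGI}.

\section{Background}

\subsection{The Lov\'asz Local Lemma}

Let $A_1,\dots,A_m$ be events in a probability space with measure $\mu$. For $i\in[m]$, let $\Gamma(i)\subseteq[m]$ be a set containing $i$ such that $A_i$ is mutually independent of the events indexed outside $\Gamma(i)$. Given positive weights $\psi_1,\dots,\psi_m$ and $U\subseteq[m]$, put
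\[
\Psi(U)=\prod_{j\in U}(1+\psi_j)=\sum_{S\subseteq U}\ \prod_{j\in S}\psi_j .
\]

\begin{definition}
Let $0<\epsilon<1$. The \emph{LLL condition holds with $\epsilon$-slack} if there are positive weights such that
\begin{equation}\label{eq:LLL}
\mu(A_i)\,\Psi(\Gamma(i))\le(1-\epsilon)\,\psi_i\qquad\text{for all } i\in[m].
\end{equation}
\end{definition}

The general LLL says that~\eqref{eq:LLL}, even with $\epsilon=0$, implies that all the $A_i$ can be avoided. We will use only the inequality~\eqref{eq:LLL}.

\subsection{Local Computation Algorithms}

We work in the model of~\cite{AGI}. The algorithm is randomized, has random access to the instance, and keeps its memory from one query to the next.

\begin{definition}
A \emph{$(q,t,s,\delta)$-LCA} for a constraint satisfaction problem is given variables one at a time and outputs a value for each before seeing the next. On every sequence of at most $q$ queries, it uses time at most $t$ per query and at most $s$ words of memory, and with probability at least $1-\delta$ some solution agrees with all of its outputs.
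\end{definition}

As in~\cite{AGI}, statements about LCAs refer to instances with sufficiently many variables.

\section{Statement of Results}

\paragraph*{The Setting.}
Let $\mathcal X$ be a set of $n$ variables, with a product measure $\mu$ on their assignments, and let $\mathcal C=\{c_1,\dots,c_m\}$ be a set of constraints. Constraint $c_i$ depends on a nonempty set $\var(i)\subseteq\mathcal X$, and $A_i$ is the event that it is violated. We write
\[
N(x)=\{i: x\in\var(i)\},\qquad \Gamma(i)=\{j:\var(i)\cap\var(j)\neq\emptyset\}.
\]
To \emph{resample} $c_i$ is to give the variables of $\var(i)$ fresh independent values, distributed according to $\mu$.

\paragraph*{Assumptions.}
Let $k=\max_i|\var(i)|$ and $d=\max_x|N(x)|$, where $kd\ge2$ so that $\zeta$ below is defined. Following~\cite{AGI}, we take $k$ and $d$ to be at most polylogarithmic in $n$, and the sets $\var(i)$ and $N(x)$ to be given as linked lists. As is implicit there, a value fits in $O(1)$ words, and drawing a value or testing a constraint takes at most polylogarithmic time.

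\begin{theorem}\label{thm:main}
Suppose that the LLL condition holds for $(\mathcal X,\mathcal C,\mu)$ with $\epsilon$-slack, and let
\[
\zeta=\frac{\log(1/(1-\epsilon))}{\log(kd)} .
\]
For all constants $\alpha,\beta,\gamma,\lambda>0$ with $\beta\zeta>\alpha+\gamma+\lambda$, the problem $(\mathcal X,\mathcal C)$ has an $\bigl(n^\alpha,\,n^\beta,\,O(n^{\min\{1,\alpha+\beta\}}),\,n^{-\gamma}\bigr)$-LCA.
\end{theorem}

\begin{remark}
This is Theorem 3.1 of~\cite{AGI} without the hypothesis $\max_i\psi_i=O(n^\lambda)$. Here $\lambda$ is an arbitrary positive constant, and $\zeta$ may depend on $n$. If $\zeta$ is a constant, then $\beta\zeta>\alpha+\gamma$ suffices.
\end{remark}

\section{Our Algorithm}

The algorithm maintains a current assignment. A variable receives its initial value, drawn according to $\mu$, when it is first accessed. The values drawn so far are kept in a balanced search tree. The only parameter is an integer $r\ge0$, the \emph{depth}.

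\medskip
\hrule
\begin{algorithmic}[1]
\Procedure{Settle}{$x,h$}
  \If{$h>0$}
    \For{$i\in N(x)$}
      \For{$y\in\var(i)$}
        \State $\Settle(y,h-1)$
      \EndFor
      \State If $c_i$ is violated, resample it once \label{line:test}
    \EndFor
  \EndIf
\EndProcedure
\end{algorithmic}
\hrule
\medskip

\noindent
On query $x$, the algorithm runs $\Settle(x,r)$ and outputs the current value of $x$.

Note that $\Settle$ may leave constraints violated, even ones that contain $x$. What it guarantees is that $x$ can be resampled again only at the end of a long chain (Lemma~\ref{lem:chain}).

\section{Proof of Theorem~\ref{thm:main}}

For the analysis, imagine that after the last query we give initial values to the untouched variables and then keep resampling the violated constraint of least index for as long as there is one. We call the whole process, queries included, the \emph{complete execution}. Its \emph{log} $w_1,w_2,\dots$ lists the indices of the resampled constraints in order. Each of these constraints is violated just before it is resampled. If the log is finite, the final assignment is a solution. The algorithm is therefore correct provided that the log is finite and no variable is resampled after its value has been output.

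\subsection{Bounding the Running Time as a Function of the Depth}

\begin{lemma}\label{lem:time}
Every query takes time at most $(kd)^r\,\mathrm{polylog}(n)$.
\end{lemma}

\begin{proof}
Each call makes at most $kd$ recursive calls, so there are at most $\sum_{h=0}^r(kd)^h\le2(kd)^r$ calls. Apart from recursing, each call tests and resamples at most $d$ constraints.
\end{proof}

\subsection{Bounding the Probability of Revising a Variable as a Function of the Depth}

\subsubsection{Chains and Legal Words}\label{sec:words}

A \emph{chain of length $h$} in the log is a sequence of steps $t_1<\dots<t_h$ such that the constraints resampled at $t_a$ and $t_{a+1}$ share a variable for every $a<h$.

\begin{lemma}\label{lem:chain}
If $x$ is resampled at a step $t$ that comes after some call $\Settle(x,h)$ has returned, then $t$ is the last step of a chain of length $h+1$.
\end{lemma}

\begin{proof}
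We use induction on $h$, the case $h=0$ being trivial. Let $h\geq1$ and $i=w_t$, so that $i\in N(x)$. The call tested $c_i$ in Line~\ref{line:test}, and by then $\Settle(y,h-1)$ had returned for every $y\in\var(i)$. Either $c_i$ was resampled right after that test, or it was satisfied at the test and became violated before step $t$. In both cases some $y\in\var(i)$ was resampled at a step $t'<t$ that follows the test. By induction $t'$ is the last step of a chain of length $h$, and we append $t$ to that chain.
\end{proof}

We may assume that all random values are drawn in advance. Let $T(y,s)$, for $y\in\mathcal X$ and $s\ge0$, be independent, with $T(y,s)$ distributed as $y$ is under $\mu$. Variable $y$ starts with value $T(y,0)$ and has value $T(y,s)$ after its $s$-th resampling.

A \emph{position} is a vector $v$ of nonnegative integers indexed by $\mathcal X$. A constraint is \emph{violated at $v$} if the assignment $y\mapsto T(y,v_y)$ violates it. A \emph{word} $w=w_1\cdots w_\ell$ is a finite sequence of letters from $[m]$. It \emph{ends at} the position $v(w)$ whose $y$-th coordinate is the number of $t$ with $w_t\in N(y)$.

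\begin{definition}
A word $w$ is \emph{legal} if $c_{w_t}$ is violated at $v(w_1\cdots w_{t-1})$ for every $t$. Its $t$-th letter is \emph{exposed} if no later letter lies in $\Gamma(w_t)$. For $U\subseteq[m]$, a \emph{$U$-word} is a legal word whose exposed letters all lie in $U$.
\end{definition}

Legality depends only on the table $T$, and every finite prefix of the log is legal. We need one property of legal words.

\begin{lemma}\label{lem:delete}
Let $w'$ be obtained from a legal word $w$ by deleting an exposed letter $w_t=i$. Then $w'$ is legal, $c_i$ is violated at $v(w')$, and each exposed letter of $w'$ is exposed in $w$ or lies in $\Gamma(i)$.
\end{lemma}

\begin{proof}
No letter after the $t$-th involves a variable of $c_i$. Hence every remaining letter is tested on the same table entries as before, and $v(w')$ agrees with $v(w_1\cdots w_{t-1})$ on $\var(i)$. A letter can become exposed only if it shares a variable with the deleted one.
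\end{proof}

\subsubsection{The Analysis}

Write $\theta=1-\epsilon$. Let $W_\ell(U)$ be the expected number of positions at which some $U$-word of length $\ell$ ends. This is an upper bound on the probability that such a word exists.

\begin{lemma}\label{lem:count}
For every variable $x$, every $U$ with $N(x)\subseteq U\subseteq[m]$, and every $\ell\ge0$,
\[
W_\ell(U)\le\theta^\ell\,\Psi(U\setminus N(x)).
\]
\end{lemma}

The proof is in Section~\ref{sec:count}. The two extreme choices of $U$ give all that we need.

\begin{lemma}\label{lem:error}
On any sequence of at most $q$ queries, the algorithm errs with probability at most $q\,\theta^{r+1}/\epsilon$.
\end{lemma}

\begin{proof}
Every legal word is an $[m]$-word, and $W_\ell([m])\le\theta^\ell\Psi([m])$ tends to $0$ as $\ell\to\infty$. So the log is almost surely finite.

Suppose that a queried variable $x$ is resampled at a step $t$ after its value was output. By Lemma~\ref{lem:chain}, the legal word $w_1\cdots w_t$ contains a chain of length $r+1$ whose last letter lies in $N(x)$. Delete exposed letters that are not in $N(x)$, one at a time, for as long as there are any. By Lemma~\ref{lem:delete} the word stays legal. The chain is never touched, since its last letter is in $N(x)$ and each of its other letters is kept from being exposed by the next. We are left with an $N(x)$-word of length greater than $r$. By Lemma~\ref{lem:count}, such a word exists with probability at most
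\[
\sum_{\ell>r}W_\ell(N(x))\le\sum_{\ell>r}\theta^\ell=\theta^{r+1}/\epsilon .
\]
A union bound over the queried variables completes the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:count}}\label{sec:count}

For $\ell\ge1$ and $i\in U$, let $W_\ell(U,i)$ be defined like $W_\ell(U)$, but using only those words in which some exposed letter equals $i$. We claim that
\begin{equation}\label{eq:step}
W_\ell(U,i)\le\mu(A_i)\,W_{\ell-1}(U\cup\Gamma(i)).
\end{equation}
Indeed, by Lemma~\ref{lem:delete}, each position counted on the left has the form $v+\mathbf 1_{\var(i)}$, where
\begin{enumerate}
\item[(a)] some $(U\cup\Gamma(i))$-word of length $\ell-1$ ends at $v$, and
\item[(b)] $c_i$ is violated at $v$.
\end{enumerate}
For fixed $v$, event (a) is determined by the entries $T(y,s)$ with $s<v_y$. Event (b) is determined by the entries $T(y,v_y)$ and has probability $\mu(A_i)$. The two events are thus independent, and summing over $v$ gives~\eqref{eq:step}.

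Now write $N=N(x)$. We use induction on $\ell$ and, for fixed $\ell$, on $|U|$. For $\ell=0$ we have $W_0(U)=1$, so let $\ell\ge1$.

Suppose first that $U=N$. The last letter of a word is exposed, so in an $N$-word it is some $i\in N$, and then $N\subseteq\Gamma(i)$. By~\eqref{eq:step}, the induction hypothesis and~\eqref{eq:LLL},
\[
W_\ell(N)\le\sum_{i\in N}\mu(A_i)\,W_{\ell-1}(\Gamma(i))
\le\theta^{\ell-1}\sum_{i\in N}\frac{\mu(A_i)\,\Psi(\Gamma(i))}{\Psi(N)}
\le\theta^\ell\,\frac{\sum_{i\in N}\psi_i}{\Psi(N)}\le\theta^\ell .
\]

Otherwise, pick $i\in U\setminus N$ and let $U'=U\setminus\{i\}$. A $U$-word either is a $U'$-word or has an exposed letter equal to $i$. Also $U\cup\Gamma(i)=U'\cup\Gamma(i)$. The same three facts give
\begin{align*}
W_\ell(U)&\le W_\ell(U')+\mu(A_i)\,W_{\ell-1}(U'\cup\Gamma(i))\\
&\le\theta^\ell\,\Psi(U'\setminus N)+\theta^{\ell-1}\,\Psi(U'\setminus N)\,\mu(A_i)\,\Psi(\Gamma(i))\\
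&\le\theta^\ell\,\Psi(U'\setminus N)\,(1+\psi_i)\;=\;\theta^\ell\,\Psi(U\setminus N).
\end{align*}
This proves the lemma. \qed

\subsection{Concluding the Proof}

Lemmas~\ref{lem:time} and~\ref{lem:error} establish Theorem~\ref{thm:informal}. To obtain Theorem~\ref{thm:main}, set
\[
b=\beta\cdot\frac{\alpha+\gamma+\lambda/2}{\alpha+\gamma+\lambda},
\qquad
r=\left\lfloor\frac{b\log n}{\log(kd)}\right\rfloor .
\]
Then $b$ is a constant smaller than $\beta$, we have $b\zeta>\alpha+\gamma+\lambda/2$, and $(kd)^r\le n^b<(kd)^{r+1}$.

\emph{Time and memory.} By Lemma~\ref{lem:time}, a query takes time $n^b\,\mathrm{polylog}(n)$, which is at most $n^\beta$ for large $n$. The search tree has one record for each variable accessed, hence at most $\min\{n,n^{\alpha+\beta}\}$ records. The recursion, of depth $r=O(\log n)$, needs only polylogarithmic additional space.

\emph{Error.} By the definition of $\zeta$ we have $\theta=(kd)^{-\zeta}$. Hence $\theta\le2^{-\gamma/\beta}$, so that $1/\epsilon=O(1)$, and also $\theta^{r+1}\le n^{-b\zeta}$. By Lemma~\ref{lem:error}, the probability of an error on $n^\alpha$ queries is $O(n^{\alpha-b\zeta})=O(n^{-\gamma-\lambda/2})$, which is at most $n^{-\gamma}$ for large $n$. \qed

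\begin{remark}
If $k$, $d$ and $\epsilon$ are constants, and $q$ and $1/\delta$ are polylogarithmic, then depth $r=O(\log\log n)$ is enough in Lemma~\ref{lem:error}. Time and memory are then polylogarithmic, which covers Remark 3.1 of~\cite{AGI}.
\end{remark}

\begin{remark}
As in the analysis of~\cite{AGI}, the union bound over queries treats the query sequence as fixed. However, the existence of a long $N(x)$-word depends only on the table. A union bound over all variables therefore bounds the error by $n\theta^{r+1}/\epsilon$ for any number of queries, even adaptively chosen ones.
\end{remark}

\end{document}
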